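\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\F{\mathbf F}
\def\D{\mathbf D}
\def\QZ{\Q_p/\Z_p}
\def\gm{\mathbf G_{\mathrm m}}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\OK{\mathfrak O_K}
\def\tors{\mathrm{tors}}
\def\Acris{A_{\mathrm{cris}}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\let\eps\varepsilon

\begin{document}

\title[An inversion formula for $p$-adic periods]
{An inversion formula for the $p$-adic periods\\ of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dieudonn\'e theory, $p$-adic periods, finite group schemes}
\subjclass{14F30, 14L}

\begin{abstract}
We give a short proof of Chambert-Loir's theorem that the crystalline period
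map of a finite locally free group scheme is an isomorphism up to~$t$. The
proof uses no duality for Dieudonn\'e crystals and gives an explicit two-sided
inverse up to~$t$. An example shows that the assertion on the kernel must be
read modulo the $p$-torsion of the period ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note derives the crystalline comparison theorem for finite group schemes,
over a general $p$-adic base, from a single identity in the Dieudonn\'e module.

Let $p$ be a prime, $K$ a $p$-adic field, and $R$ a $p$-adically complete
$\OK$-algebra which is a domain of characteristic~$0$. Let $\tilde R$ be a
large integral extension of~$R$ and $B=\Acris(\tilde R/R)$ the associated
period ring (see~\ref{par:setting}). By a \emph{finite group} we mean a
commutative finite locally free group scheme killed by a power of~$p$. For a
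finite group $G$ over~$R$, with Dieudonn\'e module $D(G)$, Chambert-Loir
defines a period map
\[
\Phi_G\colon B\otimes_\Z G(\tilde R)\longrightarrow
\Hom_R\bigl(D(G),B\otimes\QZ\bigr).
\]
His main theorem \cite[Th.~3.6]{CL} asserts that its kernel and cokernel are
killed by Fontaine's element~$t$. Two approaches to such a statement are in the
literature.

\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item \emph{Crystalline duality.} Following Fontaine's treatment of
Hodge--Tate periods \cite{Fo82}, the proof in \cite{CL} pairs the periods
of~$G$ with those of its Cartier dual. It rests on the duality theorem for
Dieudonn\'e complexes of Berthelot, Breen and Messing. It is the only argument
we know of for general~$R$.
\item \emph{Barsotti--Tate groups.} Faltings \cite[Th.~7]{Fa} proves the
analogue for Barsotti--Tate groups over~$\OK$, using homomorphisms to
$\mu_{p^\infty}$ and an equality of ranks. Kim \cite[\S5]{Kim} extends this to
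a class of formally smooth bases. As noted in \cite[3.7]{CL}, the case $R=\OK$
of the theorem follows by embedding $G$ in a Barsotti--Tate group.
\end{enumerate}

We prove instead an inversion formula. Each character $y$ of~$G$ has a
logarithmic class $y^*\cU$ in the Dieudonn\'e module over the period ring. If
$m$ has periods $a_i$ on a basis of $G(\tilde R)$, and $(y_i)$ is the dual
basis of characters, the formula is
\[
t\,m=\sum_i a_i\;y_i^*\cU .
\]
Unlike a bound on a kernel or a cokernel, such an identity passes to
submodules and quotients and survives every base change. So we may replace $B$
by the absolute ring $\Acris$, localize, and pass to an algebraic closure,
without any flatness. At that point Faltings's rank argument proves it in a few
lines. That argument is his, and the construction of periods and the
computation for $\gm$ are those of \cite{CL}. What we add is the reduction,
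which makes duality unnecessary over every base. From Dieudonn\'e theory we use
only the three facts by which \cite{BBM} shows that $\D(G)$ is a crystal, a
property already needed to define~$\Phi_G$.

One point in the statement needs correction. If $B$ has no $p$-torsion, as for
$R=\OK$ or $R$ smooth over~$\OK$, we obtain the theorem word for word. In
general the torsion of~$B$ visibly contributes to the kernel, and
in~\ref{par:example} we show that $t$ need not kill this contribution. For all
$p$, $R$ and $G$ we prove the assertion on the cokernel as stated, and the
assertion on the kernel modulo this torsion.

\section{Crystalline Dieudonn\'e theory}

\subsection{}\label{par:bbm}
Let $P$ be a ring. A \emph{thickening} of $P/p$ is a $p$-adically complete
ring~$C$ with a surjection $C\to P/p$ and divided powers on the kernel,
compatible with those on~$p\Z_p$. A commutative $P$-group scheme $H$ defines a
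sheaf $\underline H\colon(U,T)\mapsto H(U)$ on the big crystalline site of
$P/p$ over~$\Z_p$. Put $\D(H)=\mathcal Ext^1(\underline H,\cO)$, and let
$\D(H)_C$ be the inverse limit of its sections over the $C/p^k$. We use the
following facts, where $G$ is a finite group over~$P$.

\begin{enumerate}
\def\theenumi{D\arabic{enumi}}
\item Zariski locally on $\Spec P$, there is an exact sequence
$0\to G\to X\xrightarrow{u}Y\to0$ with $X$ and $Y$ abelian schemes (Raynaud,
\cite[3.1.1]{BBM}).
\item For an abelian scheme $X$ of relative dimension~$g$, the sheaf $\D(X)$
is a locally free crystal of rank~$2g$ \cite[2.5.6]{BBM}.
\item For any sequence as in (D1), the sequence $\D(Y)\to\D(X)\to\D(G)\to0$ is
exact. In particular $\D(G)$ is a crystal of finite presentation
\cite[3.1.2, 3.1.3]{BBM}.
\end{enumerate}

If $p^n$ kills $G$, there is in (D1) an isogeny $v\colon Y\to X$ with $vu=p^n$
and $uv=p^n$. The cokernel of $u^*$ is thus killed by~$p^n$, and (D3) gives
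\begin{equation}\label{eq:pres}
\D(G)_C=\D(X)_C\big/u^*\D(Y)_C .
\end{equation}

\subsection{Periods}\label{par:periods}
Suppose that $p^n$ kills $G$, and let $x\in G(P)$ and $m\in\D(G)_C$. Locally
over $C/p^n$, represent $m$ by an extension of $\underline G$ by~$\cO$ and
lift $x$ to a section $\tilde x$ of this extension. The sections
$p^n\tilde x$ of $\cO$ do not depend on the choices, so they define an element
of $C/p^n$. Put
\[
\langle x,m\rangle=(p^n\tilde x)\otimes p^{-n}\in C\otimes\QZ .
\]
By construction this is independent of~$n$, additive in~$x$, $C$-linear
in~$m$, and functorial in $G$, $P$ and~$C$. It is the pairing of
\cite[3.4]{CL}. (There one reduces $x$ modulo~$p^n$ rather than modulo~$p$,
which by functoriality gives the same result.)

\subsection{Characters}
Let $\mathcal J\subset\cO$ be the divided power ideal. Pushing out
\[
0\to1+\mathcal J\to\cO^*\to\underline{\gm}\to0
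\]
along $\log(1+a)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,a^{[k]}$ gives an extension
$\cU$ of $\underline{\gm}$ by~$\cO$. Let $G'$ be the Cartier dual of~$G$. Each
$y\in G'(P)=\Hom(G,\gm)$ gives a class $y^*\cU\in\D(G)_C$, which is additive
in~$y$ and functorial in $G$, $P$ and~$C$.

\section{Inversion of the period pairing}

\subsection{The universal thickening}\label{par:acris}
Fix a compatible system $(\eps_k)$ of primitive $p^k$-th roots of unity. Call
a ring $P$ \emph{admissible} if it is an integrally closed domain containing
$\Z[\eps_1,\eps_2,\dots]$ and the Frobenius of $P/p$ is surjective. Then
$P[1/f]$ is admissible for $f\ne0$. So is the integral closure $P^+$ of~$P$ in
an algebraic closure of its fraction field.

Let $\widehat P$ be the $p$-adic completion of~$P$, which has no $p$-torsion.
Put $P^\flat=\varprojlim_{a\mapsto a^p}P/p$ and $W=W(P^\flat)$, and let
$\eps=(1,\eps_1,\eps_2,\dots)\in P^\flat$. For $\pi=\eps_2-1$, the Frobenius
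$P/\pi\to P/\pi^p$ is surjective by hypothesis and injective by normality.
Hence, by \cite[Lemma~3.10 and Example~3.16]{BMS}, the kernel of Fontaine's
surjection $\theta\colon W\to\widehat P$ is generated by the nonzerodivisor
\[
\xi=1+[\eps^{1/p}]+\dots+[\eps^{1/p}]^{p-1}.
\]
Let $\Gamma=\sum_{k\ge0}W\xi^{[k]}$ be the divided power envelope of this
kernel, compatible with the divided powers on~$(p)$. Let $A=A(P)$ be its
$p$-adic completion, and put $t=\log[\eps]\in A$.

The ring $A$ is the universal thickening of $P/p$ (\cite[2.2]{Fo94},
\cite[4.1.3]{SW}): if $C$ is a thickening of $P_1/p$, every homomorphism
$P/p\to P_1/p$ lifts uniquely to a divided power homomorphism $A\to C$. In
particular $A/p^n$ commutes with localization. That is, $\Spec A/p^n$ has the
same underlying space as $\Spec P/p$, and its open subscheme $f\ne0$ is
$\Spec A(P[1/f])/p^n$.

The next lemma is of a standard kind; we prove it in the generality we need.

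\begin{lemm}\label{lem:A}
The elements $p$ and $t$ are nonzerodivisors in $A(P)$, and the map
$A(P)/p^n\to A(P^+)/p^n$ is injective for all~$n$.
\end{lemm}

\begin{proof}
Filter $\Gamma$ by the ideals $F^r=\sum_{k\ge r}W\xi^{[k]}$. Since
\begin{equation}\label{eq:xi}
\xi\cdot\xi^{[r]}=(r+1)\,\xi^{[r+1]},
\end{equation}
the rule $\theta(w)\mapsto w\xi^{[r]}$ defines a surjection
$\widehat P\to F^r/F^{r+1}$. It is bijective: if $w\xi^{[r]}\in F^{r+1}$, then
mapping $\Gamma$ to $W[1/p]$ gives $w\in\xi W[1/p]$, so $\theta(w)=0$. Thus
each $\Gamma/F^r$ is $p$-torsion-free and $p$-adically complete, hence a
quotient of~$A$, and the induced filtration of $A/p=\Gamma/p$ has graded
pieces~$P/p$.

This filtration of $A/p$ is separated. Indeed, write an element as
$\sum_{k=r}^sw_k\xi^{[k]}$ with $p\mid s+1$. If its class in degree $r$ is
zero, then $w_r\in(p,\xi)$. By~\eqref{eq:xi}, the first term can then be
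absorbed in the next one if $r<s$, and it vanishes if $r=s$. So after finitely
many steps we reach either a nonzero leading term or~$0$.

Let $a\in A$ be nonzero, and write $a=p^jb$ with $b\notin pA$. Then $b$, and
hence~$a$, has nonzero image in some $\Gamma/F^{r+1}$. So $a$ has a leading
term $c\,\xi^{[r]}$, with $0\ne c\in\widehat P$. In $\Gamma/F^2$ we have
$t=[\eps]-1=([\eps^{1/p}]-1)\xi$. Therefore $pa$ and $ta$ have the nonzero
leading terms $pc\,\xi^{[r]}$ and $(r+1)(\eps_1-1)c\,\xi^{[r+1]}$.

Finally $P\cap pP^+=pP$ by normality. So $A(P)/p\to A(P^+)/p$ is injective on
graded pieces, hence injective. The case of $p^n$ follows by induction, since
$A(P^+)$ has no $p$-torsion.
\end{proof}

\subsection{The two maps}\label{par:maps}
Let $P$ be admissible and let $G$ be a finite group over~$P$ with constant
generic fibre. The generic fibre of $G'$ is then constant too. By normality,
$G$ and $G'$ have the same points in $P$ as in its fraction field. Identifying
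$\eps_k$ with $p^{-k}$, we may therefore view $(x,y)\mapsto y(x)$ as a perfect
pairing
\[
[\ ,\ ]\colon G(P)\times G'(P)\to\QZ .
\]
For a $\Z_p$-algebra $C$, with $p$-power torsion ideal $C_\tors$, the rule
$c\otimes x\mapsto c\otimes[x,\cdot\,]$ gives an isomorphism
\begin{equation}\label{eq:kappa}
(C/C_\tors)\otimes G(P)\xrightarrow{\ \sim\ }\Hom\bigl(G'(P),C\otimes\QZ\bigr),
\end{equation}
and likewise with $G$ and $G'$ exchanged. Indeed, on a cyclic factor of order
$p^e$ this says that the $p^e$-torsion of
$C\otimes\QZ=(C/C_\tors)\otimes\QZ$ is $(C/C_\tors)/p^e$.

Write $M(H)=\D(H)_A$. We define $A$-linear maps
\[
A\otimes G'(P)\xrightarrow{\ \alpha\ }M(G)\xrightarrow{\ \beta\ }
\Hom\bigl(G(P),A\otimes\QZ\bigr)=A\otimes G'(P)
\]
by $\alpha(1\otimes y)=y^*\cU$ and $\beta(m)=\langle\,\cdot\,,m\rangle$. The
last identification uses that $A$ has no $p$-torsion. Both maps are
contravariant in~$G$ and compatible with inclusions of admissible rings.

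\subsection{Periods of a character}
Suppose that $p^n$ kills $G$ and that $y(x)=\eps_n^j$. The unit
$[\eps^{1/p^n}]^j$ of~$A$ lifts $y(x)$, so it defines a lift $\tilde x$ of $x$
to $y^*\cU$. We have $p^n\tilde x=\log[\eps]^j=jt$. Hence
$\langle x,y^*\cU\rangle=t\otimes[x,y]$, that is,
\begin{equation}\label{eq:ba}
\beta\alpha=t .
\end{equation}
The inversion formula of the introduction concerns the other composite.

\begin{prop}\label{prop:inv}
For $P$ and $G$ as in~\ref{par:maps}, we have $\alpha\beta=t$ on $M(G)$.
\end{prop}

\begin{proof}
Let $p^n$ kill $G$. The module $M(G)$ consists of the sections of a sheaf on
$\Spec A/p^n$, so by~\ref{par:acris} the identity can be checked after
localizing~$P$. By (D1) and (D2), we may assume that we have $X$, $Y$, $u$, $v$
as in~\ref{par:bbm}, with $M(X)$ and $M(Y)$ free of rank $h=2\dim X$.

Next we pass to $P^+$. By~\eqref{eq:pres}, the map $v^*$ induces
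$M(G)\to M(Y)/p^n$. This is injective: if $v^*m=p^nm'$, then applying $u^*$
gives $p^nm=p^nu^*m'$, so $m=u^*m'$. By Lemma~\ref{lem:A}, the map
$M(Y)/p^n\to M(Y_{P^+})/p^n$ is injective, hence so is
$M(G)\to M(G_{P^+})$. We may thus assume that $P=P^+$.

Now all the groups $X[p^k]$ have constant generic fibre. We have
$M(X[p^k])=M(X)/p^k$ by~\eqref{eq:pres}, and $X[p^k]'(P)=L/p^k$, where
\[
L=\Hom\bigl(X[p^\infty](P),\QZ\bigr)\simeq\Z_p^h .
\]
In the limit over~$k$, the maps $\alpha$ and $\beta$ of these groups give maps
\[
A\otimes_{\Z_p}L\xrightarrow{\ \alpha_X\ }M(X)
\xrightarrow{\ \beta_X\ }A\otimes_{\Z_p}L
\]
between free modules of rank~$h$, with $\beta_X\alpha_X=t$ by~\eqref{eq:ba}.
The determinant of $\beta_X$ divides the nonzerodivisor $t^h$, so $\beta_X$ is
injective. As $\beta_X(\alpha_X\beta_X-t)=0$, we get $\alpha_X\beta_X=t$. By
functoriality for $G\subset X[p^n]$, this identity passes to the quotient
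$M(G)$ of $M(X)$.
\end{proof}

\subsection{}\label{par:setting}
We now take up the setting of \cite[\S3]{CL}. Let $R$ be as in the
introduction and $G$ a finite group over~$R$, and put $D(G)=\D(G)_R$. The ring
$\tilde R$ is the integral closure of~$R$ in an algebraic extension $\tilde F$
of its fraction field, subject to two conditions. First, $\tilde F$ contains
the maximal extension \'etale over $R[1/p]$; we use only that it contains the
$\eps_k$ and splits the generic fibre of~$G$. Second, the Frobenius of
$\tilde R/p$ is surjective. So \ref{par:maps} applies to $P=\tilde R$.

The ring $B=\Acris(\tilde R/R)$ is the $p$-adically completed divided power
envelope, compatible with~$(p)$, of the kernel of
$R\otimes_{\Z_p}W\to\widehat{P}$. It is a thickening of $\tilde R/p$ which
receives morphisms from the thickenings $R$ and $A=A(\tilde R)$. As $\D(G)$ is
a crystal,
\begin{equation}\label{eq:bc}
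B\otimes_RD(G)=\D(G)_B=B\otimes_AM(G).
\end{equation}
The period map is defined by
$\Phi_G(b\otimes x)(m)=b\,\langle x,1\otimes m\rangle$.

\begin{theo}\label{theo:main}
The map $\Phi_G$ factors through a map
\[
\overline\Phi_G\colon(B/B_\tors)\otimes G(\tilde R)\longrightarrow
\Hom_R\bigl(D(G),B\otimes\QZ\bigr),
\]
and there is a $B$-linear map $\Psi_G$ in the opposite direction such that
$\Psi_G\overline\Phi_G=t$ and $\overline\Phi_G\Psi_G=t$. Hence $t$ kills the
cokernel of $\Phi_G$ and the kernel of~$\overline\Phi_G$. If $B$ has no
$p$-torsion, the latter is the kernel of~$\Phi_G$.
\end{theo}

\begin{proof}
Apply the functor $\Hom_A(\,\cdot\,,B\otimes\QZ)$ to $\alpha$ and $\beta$.
By~\eqref{eq:kappa} it sends $A\otimes G'(\tilde R)$ to
$(B/B_\tors)\otimes G(\tilde R)$. By~\eqref{eq:bc} it sends $M(G)$ to
$\Hom_R(D(G),B\otimes\QZ)$. The transpose of $\beta$ takes $b\otimes x$ to
$b\,\langle x,\cdot\,\rangle$. As periods are compatible with $A\to B$, this
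transpose is the required~$\overline\Phi_G$. Let $\Psi_G$ be the transpose
of~$\alpha$. The two identities are then \eqref{eq:ba} and
Proposition~\ref{prop:inv}.
\end{proof}

\section{Comparisons}

\subsection{The proof by duality}
Besides the crystal property, the proof in \cite{CL} uses the duality theorem
for Dieudonn\'e complexes \cite[5.2.7]{BBM} and the description of $\D(G)$ by
homomorphisms to $\cO/p^n$ \cite[4.2.9]{BBM}. It also needs a compatibility in
the derived category \cite[2.6]{CL}, and the compatibility of the resulting
duality with periods \cite[2.8]{CL}. None of these is used above, and the
crystal $\D(G')$ never appears.

Moreover, what duality provides is the relation $\Psi_G\Phi_G=t$, which we
obtained from functoriality alone in~\eqref{eq:ba}. The treatment of the
cokernel in \cite{CL} amounts to the reverse relation, stated there without
further argument. That relation is not a formal consequence of the first,
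because $t$ is nilpotent modulo~$p^n$. For example, over $\F_p[a,b]/(a^2,b^2)$,
\[
\begin{pmatrix}b&0\\a&0\end{pmatrix}
\begin{pmatrix}a&b\\0&0\end{pmatrix}=ab\cdot\mathrm{Id},
\]
but $ab$ does not kill the cokernel of the second factor.
Proposition~\ref{prop:inv} supplies this step.

\subsection{Faltings's argument}
When $R=\OK$, the two reductions in the proof of Proposition~\ref{prop:inv}
are not needed, and what remains is Faltings's argument for $X[p^\infty]$. For
general $R$, the scheme $X$ exists only locally, its torsion points need not
be defined over~$\tilde F$, and $B$ may have $p$-torsion. Working with an
identity over $A$ avoids all three problems. In particular we need neither
almost purity nor any information on the structure of~$B$.

\section{Remarks on torsion}

\subsection{An example}\label{par:example}
In Theorem~\ref{theo:main}, one cannot in general replace the kernel of
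$\overline\Phi_G$ by that of~$\Phi_G$. Let $p$ be odd, $K=\Q_p$,
\[
R=\Z_p[s]/(s^2-p^3),\qquad \tilde R=\overline{\Z}_p,\qquad G=\Z/p\Z .
\]
All the hypotheses of~\ref{par:setting} hold. As $s\in p\tilde R$, the element
$s$ lies in the divided power ideal $\ker(B\to\tilde R/p)$. In $R$ we have
$s^p=p!\,c$ with $c\in pR$. So $z=s^{[p]}-c\in B$ is killed by~$p$, and its
class in $B/p=B\otimes G(\tilde R)$ lies in the kernel of~$\Phi_G$. We claim
that $tz\notin pB$.

Let $E=\Z_p[\eps_1]/(\eps_1-1)^2=\F_p[e]/(e^2)$, where $e=\eps_1-1$. The ideal
$(e)$ inherits divided powers from $\Z_p[\eps_1]$, and comparing valuations
shows that $e^{[p]}=\lambda e$ with $\lambda\in\F_p^*$. The divided powers of
$A/p$ and of~$E$ extend by flatness to $C=(A/p)\otimes_{\F_p}E$. The
intersection of the two extended ideals is their product, so the two structures
glue \cite[\S3]{BO} and make $C$ a thickening of $\tilde R/p$. The maps
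$W\to C$ and $R\to C$, $s\mapsto e$, induce a divided power homomorphism
$B\to C$, which sends $tz$ to $t\otimes\lambda e$. Now $t$ is nonzero in $A/p$,
since its leading term is $(\eps_1-1)\xi$ and $p$ is odd. So
$t\otimes\lambda e\neq0$, which proves the claim.

\subsection{The usual bases}
We recall why $B$ has no $p$-torsion in the standard cases; this is not used
above. Let $k$ be the residue field of $K$ and $\varpi$ a uniformizer. For
$R=\OK$, the ring $B$ is built from $\OK\otimes_{W(k)}W$, in which the kernel
of $\theta$ is generated by the nonzerodivisor $\varpi-[\varpi^\flat]$. The
argument given for $p$ in Lemma~\ref{lem:A} then applies. If $R$ is
$p$-adically smooth over~$\OK$, then $B$ is locally a completed divided power
polynomial algebra over a ring of this kind.

\subsection{Keeping the torsion}
One may also correct the statement by changing its target. Transposing
$\alpha$ and $\beta$ with values in $A\otimes\QZ$ and then tensoring with~$B$
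shows that, for every~$R$, the map
\[
B\otimes G(\tilde R)\longrightarrow
B\otimes_A\Hom_A\bigl(M(G),A\otimes\QZ\bigr)
\]
has kernel and cokernel killed by~$t$.

\end{document}
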